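\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\dist}{\operatorname{dist}}

\title[Summability of $h$-harmonic expansions]{Ces\`aro summability of $h$-harmonic expansions at the critical index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the critical index for Ces\`aro summability of $h$-harmonic expansions on $\Sp^{N-1}$, for every finite reflection group. It equals $(N-2)/2$ plus the largest total multiplicity of the mirrors through one point of the sphere. We find the exact order of the Lebesgue constants and prove weak type $(1,1)$ maximal estimates. For nonzero multiplicity, almost everywhere convergence holds throughout $L^1$ if and only if the order is at least the critical index. Such results were known for $\mathbb Z_2^N$. In $L^p$ we obtain the optimal order in a range of exponents that is new for $\mathbb Z_2^N$ as well. The central estimate is a pointwise bound for the Ces\`aro kernel which remains valid when both variables approach intersections of mirrors. We derive it from the uniform Dunkl kernel estimate of Chang, Li, Wen and Wu, by a Laplace transform along rays and Cauchy's formula.
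\end{abstract}

\maketitle

\section{Introduction}

The Ces\`aro means of order $\delta$ of the spherical harmonic expansion on $\Sp=\Sp^{N-1}$ converge uniformly for all continuous functions exactly when $\delta>(N-2)/2$; see \cite{BC}. For Dunkl's $h$-harmonics, the summation kernel is an integral against a measure for which no convenient formula is available in general. We estimate this integral through the Fourier transform of the measure, which is the Dunkl kernel on a ray.

Let $N\ge2$. Take a reduced root system $R\subset\R^N$ with $\|\alpha\|^2=2$, a positive subsystem $R_+$, and the group $G$ generated by the reflections $\sigma_\alpha$. Let $\kappa\ge0$ be a $G$-invariant function on $R$ with $\gamma=\sum_{\alpha\in R_+}\kappa(\alpha)>0$. Put
$$
w(x)=\prod_{\alpha\in R_+}|\ip\alpha x|^{2\kappa(\alpha)},
$$
and let $\omega$ be the probability measure on $\Sp$ with density proportional to $w$. We write $L^p=L^p(\omega)$. A point is regular if it lies on none of the walls $\alpha^\perp$. The Dunkl operators are
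$$
T_jf(x)=\partial_jf(x)+\sum_{\alpha\in R_+}\kappa(\alpha)\alpha_j\frac{f(x)-f(\sigma_\alpha x)}{\ip\alpha x}.
$$
An $h$-harmonic is a homogeneous polynomial annihilated by $\sum_jT_j^2$. The spaces of $h$-harmonics of degrees $k=0,1,\dots$ decompose $L^2$ orthogonally \cite{DuX}. Let $\proj_k$ be the projections and $P_k(x,y)$ their kernels. For $\delta>-1$ the Ces\`aro means are
$$
S_n^\delta=\frac1{A_n^\delta}\sum_{k=0}^nA_{n-k}^\delta\proj_k,\qquad A_n^\delta=\binom{n+\delta}{n}\approx n^\delta.
$$
We denote the kernel of $S_n^\delta$ by $K_n^\delta$, and set $S_*^\delta f=\sup_n|S_n^\delta f|$. For a subspace $L\subset\R^N$ define
$$
\lambda(L)=\frac{N-2}2+\sum_{\alpha\in R_+,\ \alpha\perp L}\kappa(\alpha),\qquad
\lambda_j=\max_{\dim L=j}\lambda(L).
$$
We abbreviate $\lambda=\lambda_0=\gamma+(N-2)/2$, and $\lambda(z)=\lambda(\R z)$ for $z\in\Sp$.

Xu's argument \cite{Xu97}, together with R\"osler's positivity theorem \cite{Ro}, gives uniform summability for $\delta>\lambda_0$ and every group. For $G=\mathbb Z_2^N$, Li and Xu \cite{LX} found the critical index, which is in general smaller. For the same group, Dai and Xu obtained the order of the Lebesgue constants \cite{DX1} and the optimal order of summability in $L^p$ when $|1/p-1/2|\ge1/(2\lambda_1+2)$ \cite{DX2}. Dai, Wang and Ye \cite{DWY} treated almost everywhere convergence. All these works use the product formula for the intertwining operator of $\mathbb Z_2^N$; see also \cite{DXb}. For the symmetric group, Xu \cite{Xu21} obtained a sharp summability result at the coordinate vectors. To our knowledge, the critical index of a general reflection group has remained unknown.

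Our purpose is to settle this problem, in norm and almost everywhere.

\begin{theorem}\label{thm:main}
Let $\delta>-1$.
\begin{enumerate}
\item For $n\ge2$,
$$
\|S_n^\delta\|_{L^1\to L^1}=\|S_n^\delta\|_{C(\Sp)\to C(\Sp)}\approx
\begin{cases}1,&\delta>\lambda_1,\\ \log n,&\delta=\lambda_1,\\ n^{\lambda_1-\delta},&\delta<\lambda_1.\end{cases}
$$
\item For each fixed $z\in\Sp$ with $\lambda(z)>0$, the norm $\|K_n^\delta(z,\cdot)\|_1$ has the same orders, with $\lambda(z)$ in place of $\lambda_1$.
\item $S_n^\delta f\to f$ almost everywhere for every $f\in L^1$ if and only if $\delta\ge\lambda_1$.
\item $S_*^\delta$ is of weak type $(1,1)$ for $\delta>\lambda_1$. This also holds for $\delta=\lambda_1$ if the roots with $\kappa(\alpha)>0$ span a space of dimension at least $N-1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:Lp}
For $1\le p\le\infty$ put $\vartheta=|1/p-1/2|$ and $\delta(p)=(2\lambda_1+1)\vartheta-1/2$. The operators $S_n^\delta$ are uniformly bounded on $L^p$ if $\delta>\max\{\delta(p),\lambda_2\vartheta\}$, and are not if $-1<\delta\le\delta(p)$. In particular, when
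\begin{equation}\label{eq:range}
\Big|\frac1p-\frac12\Big|\ge\frac1{4\lambda_1-2\lambda_2+2},
\end{equation}
they are uniformly bounded if and only if $\delta>\delta(p)$.
\end{theorem}

For $\mathbb Z_2^N$, the range \eqref{eq:range} is strictly larger than that of \cite{DX2} whenever at most one of the $N$ multiplicities vanishes. We do not determine the optimal order outside \eqref{eq:range}. For ordinary spherical harmonics, that question is the Bochner--Riesz problem on the sphere.

To describe the proof, set
$$
W_r(x)=\prod_{\alpha\in R_+}\big(|\ip\alpha x|+r\big)^{2\kappa(\alpha)},\quad
V(x,r)=r^{N-1}W_r(x),\quad d(x,y)=\min_{g\in G}\arccos\ip{gx}y.
$$
Let $E$ be the Dunkl kernel. Chang, Li, Wen and Wu \cite[Proposition~1.2]{CLWW} proved that
\begin{equation}\label{eq:CLWW}
|E(itx,y)|\le C\,t^{-\gamma}\,W_{1/t}(x)^{-1/2}\,w(y)^{-1/2},\qquad t>0,\quad x,y\in\Sp,\quad y\text{ regular},
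\end{equation}
with $C$ depending only on $R$ and $\kappa$. This is their estimate with spectral parameter $y$ and spatial variable $tx$. It builds on work of R\"osler and de Jeu \cite{RdJ} and Langen \cite{La}, where the spectral parameter is fixed. They used it to prove a multiplier theorem for the Dunkl transform. We use it to obtain the following bound on the sphere.

\begin{proposition}\label{prop:kernel}
Let $\delta>-1$, $n\ge2$ and $x,y\in\Sp$. Put $r=d(x,y)+1/n$ and $r_*=d(x,-y)+1/n$. Then
\begin{equation}\label{eq:kernel}
|K_n^\delta(x,y)|\le\frac{C}{nrV(x,r)}+
\frac{C\,n^{(N-2)/2-\delta}}{\sqrt{W_{1/n}(x)W_{1/n}(y)}}\Big(r^{-\delta-N/2}+r_*^{-(N-1)/2}\Big),
\end{equation}
where $C$ depends only on $R$, $\kappa$ and $\delta$.
\end{proposition}

The generating function of the kernels $K_n^\delta$ is a Laplace transform of $t\mapsto E(itx,y)$. After its main oscillation is removed, the derivative of this function is a combination of the same functions at reflected points. As in \cite{CLWW}, we estimate the whole orbit at once, so \eqref{eq:CLWW} also controls one derivative. Cauchy's formula then gives \eqref{eq:kernel}. The same differential equation gives the lower bounds. For Theorem~\ref{thm:Lp} we transfer it to the Laplace variable and adapt the Hermitian energy argument of \cite[Section~3.2]{CLWW}, in which only a subset of the roots contributes to growth at a given scale.

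Section~\ref{sec:2} introduces the generating function and the auxiliary lemmas. Section~\ref{sec:3} contains Proposition~\ref{prop:kernel}, an asymptotic formula, and the energy estimate. Section~\ref{sec:4} proves the two theorems and gives examples.

\section{Preliminaries}\label{sec:2}

We first describe the growth of the weight. We then express the kernels through $E$ and record two lemmas of classical type. Implicit constants may depend on $R$, $\kappa$ and fixed exponents.

\subsection{The weight near the walls}

The function $d$ is a pseudometric. Write $\OO(x,r)=\{y\in\Sp:d(x,y)\le r\}$. The weight $W_r$ is even and $G$-invariant, and it increases with $r$. If $d(x,y)\lesssim r$, then $W_r(x)\approx W_r(y)$. Hence $\omega(\OO(x,r))\lesssim V(x,r)$. Put
$$
\lambda(x,r)=\frac{N-2}2+\sum_{\alpha\in R_+,\ |\ip\alpha x|\le r}\kappa(\alpha).
$$

\begin{lemma}\label{lem:growth}
There is $c_0\in(0,1/4)$ such that, for $x\in\Sp$ and $0<r\le10$, some $z\in\OO(x,r/2)$ satisfies $\lambda(x,c_0r)\le\lambda(z)\le\lambda_1$. Moreover,
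\begin{equation}\label{eq:growth}
V(x,r)\lesssim(r/\rho)^{2\lambda(x,c_0r)+1}V(x,\rho),\qquad0<\rho\le r.
\end{equation}
\end{lemma}

\begin{proof}
For every $I\subset R_+$, the distance from $x$ to $I^\perp$ is at most $C\max_{\alpha\in I}|\ip\alpha x|$. Take $I=\{\alpha:|\ip\alpha x|\le c_0r\}$. If $c_0$ is small, the projection of $x$ onto $I^\perp$ is nonzero, and its normalization $z$ has the required properties. In the quotient $W_r(x)/W_\rho(x)$, a root in $I$ contributes at most $(r/\rho)^{2\kappa(\alpha)}$, and any other root contributes a bounded factor.
\end{proof}

\subsection{The generating function}

By \cite{Ro}, the intertwining operator evaluated at $x$ is integration against a probability measure on the convex hull of $Gx$. For $x,y\in\Sp$, let $\mu_{x,y}$ be the image of this measure under $\ip{\cdot}{y}$. Then
\begin{equation}\label{eq:mu}
E(tx,y)=\int e^{ts}\,d\mu_{x,y}(s)\quad(t\in\mathbb C),\qquad
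\operatorname{supp}\mu_{x,y}\subset[-\cos d(x,-y),\cos d(x,y)].
\end{equation}
Xu's formula \cite{Xu97} states that $P_k(x,y)=\frac{k+\lambda}\lambda\int C_k^\lambda\,d\mu_{x,y}$, where $C_k^\lambda$ is the Gegenbauer polynomial. For $|u|<1$ and integers $j\ge1$ set
$$
F_j(u)=\int(1-2su+u^2)^{-\lambda-j}\,d\mu_{x,y}(s).
$$
The Gegenbauer generating function gives
\begin{equation}\label{eq:gen}
\PP_u(x,y):=\sum_ku^kP_k(x,y)=(1-u^2)F_1(u),\qquad
\sum_nA_n^\delta K_n^\delta u^n=\frac{1+u}{(1-u)^\delta}F_1(u).
\end{equation}
We also write $\PP_u$ for the operator with this kernel. Differentiation gives
\begin{equation}\label{eq:Fj}
uF_j'(u)=(\lambda+j)\big((1-u^2)F_{j+1}(u)-F_j(u)\big).
\end{equation}
Replacing $u$ by $-u$ in $F_j$ has the same effect as replacing $y$ by $-y$, and $F_j(\bar u)=\overline{F_j(u)}$.

If $\operatorname{Im}u>0$, then $\zeta=(u+u^{-1})/2$ lies in the lower half-plane. With principal branches, $F_j(u)=(2u)^{-\lambda-j}\mathcal C_j(\zeta)$, where by \eqref{eq:mu}
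\begin{equation}\label{eq:laplace}
\mathcal C_j(\zeta)=\int\frac{d\mu_{x,y}(s)}{(\zeta-s)^{\lambda+j}}
=\frac{i^{\lambda+j}}{\Gamma(\lambda+j)}\int_0^\infty t^{\lambda+j-1}e^{-it\zeta}E(itx,y)\,dt.
\end{equation}

Multiply the equations $T_j^xE(x,y)=y_jE(x,y)$ by $x_j$ and sum over $j$. As in \cite{RdJ}, the functions $\Psi_x(t)=e^{-t\ip xy}E(tx,y)$ then satisfy
\begin{equation}\label{eq:ray}
t\Psi_x'(t)=-\gamma\Psi_x(t)+\sum_{\alpha\in R_+}\kappa(\alpha)e^{-t\ip\alpha x\ip\alpha y}\Psi_{\sigma_\alpha x}(t).
\end{equation}

\begin{lemma}\label{lem:mass}
For $x,y\in\Sp$, $0<r\le10$ and $j\ge1$,
$$
\int(1-s+r^2)^{-\lambda-j}\,d\mu_{x,y}(s)\lesssim\frac{r^{1-2j}}{V(x,r)}.
$$
\end{lemma}

\begin{proof}
The Dunkl heat kernel at time $t$ is at most $C\big(\int_{B(x,\sqrt t)}w\big)^{-1}$, where the ball is taken in $\R^N$ \cite[Theorem~4.1]{ADH}. For unit vectors and time $1/(2t)$ this reads
$$
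e^{-t}E(tx,y)\lesssim t^{-\gamma}W_{t^{-1/2}}(x)^{-1}\le t^{-\gamma}(1+tr^2)^\gamma W_r(x)^{-1}.
$$
Multiply by $t^{\lambda+j-1}e^{-tr^2}$, integrate over $t>0$, and use \eqref{eq:mu}.
\end{proof}

\subsection{Laplace integrals and polynomials}

For $\operatorname{Im}\zeta<0$ write $\mathcal La(\zeta)=\int_0^\infty e^{-it\zeta}a(t)\,dt$.

\begin{lemma}\label{lem:laplace}
Let $\beta>0$ and $a\in C^1(0,\infty)$. Suppose that for every $T>0$
$$
\sup_{T/2\le t\le2T}|a(t)|\cdot\sup_{T/2\le t\le2T}\big(|a(t)|+t|a'(t)|\big)\le B^2T^{2\beta}.
$$
Then $\int_\R\sup_{v\ge\eta}|\mathcal La(\xi-iv)|\,d\xi\le C_\beta B\eta^{-\beta}$ for all $\eta>0$.
\end{lemma}

\begin{proof}
Use a smooth dyadic partition of unity to write $a=\sum_Ta_T$, with $a_T$ supported in $[T/2,2T]$. The function $\partial_v\mathcal La_T(\cdot-iv)$ is the Fourier transform of $g=-te^{-vt}a_T$. The Carlson--Beurling inequality gives
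$$
\|\widehat g\|_{L^1(\R)}\lesssim\|g\|_{L^2(\R)}^{1/2}\|g'\|_{L^2(\R)}^{1/2}\lesssim BT^{1+\beta}e^{-vT/4}.
$$
The sum over $T$ is $O(Bv^{-1-\beta})$. Since $\mathcal La(\xi-iv)\to0$ as $v\to\infty$, integration over $v\ge\eta$ proves the lemma.
\end{proof}

The next lemma is a Remez-type inequality; compare \cite{MT}.

\begin{lemma}\label{lem:poly}
Let $U$ be continuous and positive on $\Sp\times\Sp$, with $U(X)\le C_0(1+n\|X-X'\|)^LU(X')$. There are $c,C>0$, depending only on $R,C_0,L$, with the following property. If $q(x,y)$ is a polynomial of degree at most $n$ in each variable, and $|q|\le U$ whenever $|\ip\alpha x|,|\ip\alpha y|\ge c/n$ for all $\alpha$, then $|q|\le CU$ everywhere.
\end{lemma}

\begin{proof}
Let $M=\max|q|/U$, attained at $X$. Along a great circle in one variable, $q$ is a trigonometric polynomial $q(t)$ of degree at most $n$. Thus $q'(0)=n^2\int k(nt)q(t)\,dt$, where $k$ is a fixed Schwartz function with $\int k(t)e^{i\xi t}dt=i\xi$ on $[-1,1]$. It follows that $|\nabla q|\lesssim nMU$ on $\Sp\times\Sp$. Hence, for a small fixed $\varepsilon$, we have $|q|\gtrsim MU$ within distance $\varepsilon/n$ of $X$. The strips $|\ip\alpha x|<c/n$ cover a proportion $O(c/\varepsilon)$ of a cap of radius comparable to $\varepsilon/n$. For small $c$, the hypothesis therefore applies at some point of this neighbourhood, and $M\lesssim1$.
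\end{proof}

\section{Kernel estimates across the walls}\label{sec:3}

We prove the upper bound first, and then an asymptotic formula near a fixed point. The last subsection prepares the $L^p$ theory. From now on $n\ge2$, $|\phi|\le\pi$, and
$$
u=e^{-1/n+i\phi},\qquad\zeta=\xi-iv,\qquad\xi=\cosh(1/n)\cos\phi,\qquad v=\sinh(1/n)\sin\phi.
$$

\subsection{The pointwise upper bound}

\begin{lemma}\label{lem:inner}
Let $r=d(x,y)+1/n$. If $|\phi|\le d(x,y)/2+4/n$, then $|F_j(u)|\lesssim r^{1-2j}/V(x,r)$.
\end{lemma}

\begin{proof}
If $s=\cos\psi$ lies in the support of $\mu_{x,y}$, with $0\le\psi\le\pi$, then $\psi\ge d(x,y)$. Therefore
$$
|1-2su+u^2|=|1-ue^{i\psi}|\,|1-ue^{-i\psi}|\gtrsim(\psi+1/n)^2\gtrsim1-s+r^2.
$$
Apply Lemma~\ref{lem:mass}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
In the first two steps $x,y$ are regular and $A=(w(x)w(y))^{-1/2}$.

\medskip\noindent\textbf{Step 1.}
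The number $A$ does not change when $x$ is reflected. Hence \eqref{eq:CLWW} and \eqref{eq:ray} give
$$
|\Psi_x(it)|+t\Big|\frac d{dt}\Psi_x(it)\Big|\lesssim At^{-\gamma},\qquad t>0.
$$
By \eqref{eq:laplace}, $\mathcal C_j(\zeta)$ is a constant multiple of $\mathcal La_j(\zeta-\ip xy)$, where $a_j(t)=t^{\lambda+j-1}\Psi_x(it)$. We have $|a_j|+t|a_j'|\lesssim At^{N/2+j-2}$.

Consider an arc $J_\theta=[\theta,2\theta]\cap[0,\pi/2]$ with $\theta\ge1/(2n)$. On it, $v\gtrsim\theta/n$ and $|d\xi/d\phi|\gtrsim\theta$. Taking absolute values in the Laplace integral gives $|F_1|\lesssim A(n/\theta)^{N/2}$. Lemma~\ref{lem:laplace} with $\beta=N/2$ gives $\int_{J_\theta}|F_2|\,d\phi\lesssim A\theta^{-1}(n/\theta)^{N/2}$. Thus $H=|F_1|+|1-u^2|^2|F_2|$ satisfies
\begin{equation}\label{eq:arc}
\int_{J_\theta}H\,d\phi\lesssim A\theta(n/\theta)^{N/2}.
\end{equation}

\medskip\noindent\textbf{Step 2.}
Apply $u\,d/du$ to the second series in \eqref{eq:gen}. Cauchy's formula and \eqref{eq:Fj} yield
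\begin{equation}\label{eq:cauchy}
n^{1+\delta}|K_n^\delta(x,y)|\lesssim\int_0^\pi|1-u|^{-\delta-1}H\,d\phi.
\end{equation}
Here $|1-u|\approx\phi+1/n$. Since $\delta+N/2>0$, summing \eqref{eq:arc} over $\theta=2^lr/2$, $l\ge0$, shows that $[r/2,\pi/2]$ contributes $O(An^{N/2}r^{-\delta-N/2})$.

On $[0,r/2]$, Lemma~\ref{lem:inner} gives $H\lesssim1/(rV(x,r))$. If $\delta>0$, this interval contributes $O(n^\delta/(rV(x,r)))$. If $\delta\le0$, then $\int_0^{r/2}(\phi+1/n)^{-\delta-1}d\phi\lesssim nr^{1-\delta}$. As $1/W_r(x)\lesssim A$ and $nr\ge1$, the contribution is then at most a constant times
$$
Anr^{1-N-\delta}\le An^{N/2}r^{-\delta-N/2}.
$$

On $[\pi/2,\pi]$ we have $|1-u|\approx1$. Replace $y$ by $-y$ and $\phi$ by $\pi-\phi$. The same two estimates bound this part by a constant times
$$
\frac1{V(x,r_*)}+An^{N/2}\sum_{\substack{\theta=2^lr_*/2\\ l\ge0,\ \theta\le2}}\theta^{1-N/2}\lesssim An^{N/2}r_*^{-(N-1)/2}.
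$$
Dividing by $n^{1+\delta}$, we obtain \eqref{eq:kernel} with $w$ in place of $W_{1/n}$.

\medskip\noindent\textbf{Step 3.}
Let $U(x,y)$ be the right side of \eqref{eq:kernel}. It is built from powers of the functions $r$, $r_*$, $|\ip\alpha x|+r$, $|\ip\alpha x|+1/n$ and $|\ip\alpha y|+1/n$. These are uniformly Lipschitz and at least $1/n$, so $U$ satisfies the hypothesis of Lemma~\ref{lem:poly}. Where all root pairings are at least $c/n$ in absolute value, $w\approx W_{1/n}$, and Step~2 gives $|K_n^\delta|\lesssim U$. The lemma extends this to $\Sp\times\Sp$.
\end{proof}

\subsection{Asymptotics near a fixed point}

Fix $z\in\Sp$ with $\tau:=\lambda(z)>0$. Constants in this subsection may depend on $z$. Choose a nonempty open subset $\Omega$ of the unit sphere of $z^\perp$ whose closure misses the walls through $z$. Consider the points
\begin{equation}\label{eq:sector}
y=z\cos\theta+y'\sin\theta,\qquad0<\theta<\theta_0,\quad y'\in\Omega.
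\end{equation}
If $\theta_0$ is small, they are regular, $d(z,y)=\theta$, and $d(z,-y)\ge\theta$. Moreover, $\ip\alpha z\ip\alpha y\ge c>0$ whenever $\ip\alpha z\ne0$, and
$$
w(y)\approx\theta^{2\tau-N+2},\qquad d\omega(y)\approx\theta^{2\tau}\,d\theta\,dy'.
$$

\begin{proposition}\label{prop:asymp}
Let $-1<\delta\le\tau$ and $\varepsilon=\frac12\min\{1,\tau\}$. There are real numbers $a_0,a_1,L$ and a function $h(y)\gtrsim\theta^{-\tau-\delta-1}$, all independent of $n$, such that
$$
A_n^\delta K_n^\delta(z,y)=A_n^\tau h(y)\cos\big((n+a_1)\theta+a_0\big)+O(\theta^{-L}n^{\tau-\varepsilon})
$$
for all $y$ in \eqref{eq:sector} with $\theta\ge1/n$.
\end{proposition}

\begin{proof}
The exponent $L$ may increase from line to line.

\medskip\noindent\textbf{Step 1.}
Put $b=\lambda-\tau$, and $\Phi_x(t)=t^b\Psi_x(t)$ for $x\in Gz$ and $\operatorname{Re}t\ge0$. In \eqref{eq:ray}, the roots orthogonal to $x$ contribute $(\gamma-b)\Psi_x$. Therefore
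\begin{equation}\label{eq:Phi}
t\Phi_x'(t)=\sum_{\alpha\in R_+,\ \ip\alpha x\ne0}\kappa(\alpha)e^{-t\ip\alpha x\ip\alpha y}\Phi_{\sigma_\alpha x}(t).
\end{equation}
By \eqref{eq:CLWW} and \eqref{eq:Phi}, on the imaginary axis
$$
|\Phi_x(t)|+|t\Phi_x'(t)|\le B:=Cw(y)^{-1/2}\lesssim\theta^{-L}.
$$
For $x=z$, every frequency $\ip\alpha z\ip\alpha y$ in \eqref{eq:Phi} is at least $c$. Divide \eqref{eq:Phi} by $t$, integrate along the imaginary axis, and integrate each term by parts once. This shows that $\Phi_z(\pm it)=c_\pm+O(B/t)$ for $t\ge1$, with constants $c_\pm$ depending on $y$.

By \eqref{eq:mu}, $|\Phi_z(t)|\le|t|^b$ in the right half-plane. The Phragm\'en--Lindel\"of principle shows that $\Phi_z$ is bounded there. If a bounded holomorphic function on a half-plane is continuous up to the boundary and has limits along both boundary rays, then these limits agree and are attained in every direction \cite[\S5.64]{Ti}. So $c_+=c_-=c(y)=\lim_{t\to+\infty}\Phi_z(t)$. For $t>0$, the right side of \eqref{eq:Phi} is nonnegative. Consequently,
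$$
e^{-2}\le\Phi_z(1)\le c(y)\le B.
$$

\medskip\noindent\textbf{Step 2.}
Substitute $E(itz,y)=e^{it\cos\theta}(it)^{-b}\Phi_z(it)$ in \eqref{eq:laplace}. Replacing $\Phi_z$ by $c(y)$ turns $F_1$ into
$$
F^0(u)=c_1(y)(2u)^{-b}(1-ue^{i\theta})^{-\tau-1}(1-ue^{-i\theta})^{-\tau-1},\qquad
c_1(y)=\frac{\Gamma(\tau+1)}{\Gamma(\lambda+1)}c(y).
$$
For $0<\phi<\pi$ we have $|F_1-F^0|\approx|\mathcal La(\zeta-\cos\theta)|$, with $a(t)=t^\tau(\Phi_z(it)-c(y))$. Step~1 gives
$$
|a(t)|\lesssim Bt^\tau\min\{1,1/t\},\qquad|a(t)|+t|a'(t)|\lesssim Bt^\tau.
$$
Thus Lemma~\ref{lem:laplace} applies with $\beta=\tau-\varepsilon$. It bounds the integral of $|F_1-F^0|$ over $\theta/2\le|\phi|\le\pi-\theta/2$ by $C\theta^{-L}n^{\tau-\varepsilon}$. On the remaining arcs, $|F^0|\lesssim\theta^{-L}$, and $|F_1|\lesssim\theta^{-L}$ by Lemma~\ref{lem:inner} applied to $y$ and $-y$. Also,
\begin{equation}\label{eq:power}
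\int_{-\pi}^\pi|1-u|^{-q}\,d\phi\lesssim n^{\max\{\tau-1,0\}}\log n\lesssim n^{\tau-\varepsilon}\qquad\text{for fixed }q\le\tau.
\end{equation}
We may therefore replace $F_1$ by $F^0$ in Cauchy's formula for $A_n^\delta K_n^\delta(z,y)$, within the stated error.

\medskip\noindent\textbf{Step 3.}
We finish by Darboux's method. Let
$$
D=c_1(y)(1-e^{i\theta})^{-\delta}(1+e^{i\theta})(2e^{i\theta})^{-b}(1-e^{2i\theta})^{-\tau-1}.
$$
The function $(1-u)^{-\delta}(1+u)F^0(u)$ differs from
\begin{equation}\label{eq:darboux}
D(1-ue^{-i\theta})^{-\tau-1}+\overline D(1-ue^{i\theta})^{-\tau-1}
\end{equation}
by at most $C\theta^{-L}\big(|1-ue^{i\theta}|^{-\tau}+|1-ue^{-i\theta}|^{-\tau}+|1-u|^{-\delta}\big)$. In the discs $|u-e^{\pm i\theta}|\le\theta/4$ this follows from the mean value theorem, and outside them each term is estimated separately. By \eqref{eq:power}, this error is admissible too. The $n$th Taylor coefficient of \eqref{eq:darboux} is $2A_n^\tau\operatorname{Re}(De^{-in\theta})$. Finally, $|D|\gtrsim\theta^{-\tau-\delta-1}$. Since $c_1(y)>0$, the argument of $D$ is a fixed affine function of $\theta$.
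\end{proof}

Choose $\varepsilon'\in(0,1)$ with $L\varepsilon'\le\varepsilon/2$. For $\theta\ge n^{-\varepsilon'}$ the error is $O(n^{\tau-\varepsilon/2})$. For large $n$, the cosine has absolute value at least $1/2$ on a fixed proportion of each dyadic interval in this range. Hence, for $1\le p\le2$ and large $n$,
\begin{equation}\label{eq:lower}
\|K_n^\delta(z,\cdot)\|_p\gtrsim n^{\tau-\delta}\Big(\int_{n^{-\varepsilon'}}^{\theta_0}\theta^{2\tau-p(\tau+\delta+1)}\,d\theta\Big)^{1/p}.
\end{equation}
Using only $\theta_0/2<\theta<\theta_0$, we also find $c>0$ such that, for large $n$,
\begin{equation}\label{eq:level}
\omega\big\{y:|K_n^\delta(z,y)|\ge cn^{\tau-\delta}\big\}\ge c.
\end{equation}

\subsection{An energy estimate for the orbit}

For small $\phi$, only the walls close to $x$ contribute to the growth of $F_j$.

\begin{lemma}\label{lem:energy}
Let $2/n\le\theta\le1$, $\theta/4\le|\phi|\le\theta$ and $\tau\ge\lambda(x,3\theta)$. Put $s_g=\ip{gx}y$ and $\Delta=\min\{\theta^2,\min_g|\xi-s_g|\}$. Then
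$$
|F_j(u)|\le C_{j,\tau}\frac{\theta^{1-2j}}{V(x,\theta)}\Big(\frac{\theta^2}{\Delta+\theta/n}\Big)^{\tau+j}.
$$
\end{lemma}

\begin{proof}
Assume $\phi>0$. Then $|1-\xi|\le\theta^2$ and $\theta/n\lesssim v\le\theta^2$. We keep $\xi$ fixed and let $v$ vary in $(0,\theta^2]$. Let $Y\in\ell^2(G)$ be the vector whose $g$th entry is $\mathcal C_j(\zeta)$ for the pair $(gx,y)$. Define
$$
(\mathsf Sf)_g=s_gf_g,\qquad
(\mathsf Cf)_g=\sum_{\alpha\in R_+}\kappa(\alpha)f_{g\sigma_\alpha},\qquad
\mathsf B=\lambda+j-\gamma+\mathsf C.
$$
Since $\sigma_\alpha g=g\sigma_{g^{-1}\alpha}$, equation \eqref{eq:ray} says that $\mathbf E(t)=(E(itgx,y))_g$ satisfies $t\mathbf E'=(it\mathsf S-\gamma+\mathsf C)\mathbf E$. Integrating the derivative of $t^{\lambda+j}e^{-it\zeta}\mathbf E(t)$ over $(0,\infty)$ gives
$$
(\zeta-\mathsf S)\frac{dY}{d\zeta}=-\mathsf BY.
$$
The matrix $\mathsf C$ is Hermitian, with norm at most $\gamma$. Suppose first that $j\ge\gamma+1$, so that $\mathsf B\ge1$. The energy $I(v)=\ip{\mathsf BY}Y$ satisfies
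\begin{equation}\label{eq:energy}
-I'(v)=\sum_{g\in G}\frac{2v}{(\xi-s_g)^2+v^2}\,|(\mathsf BY)_g|^2.
\end{equation}

Let $\Pi$ be the projection onto the coordinates with $s_g\ge1-2\theta^2$, that is, $\|gx-y\|\le2\theta$. If both $g$ and $g\sigma_\alpha$ are of this kind, then $\sqrt2|\ip\alpha x|=\|x-\sigma_\alpha x\|\le4\theta$. Estimating row sums, we obtain $\|\Pi\mathsf B\Pi\|\le\lambda(x,3\theta)+j$. Hence
$$
\|\Pi\mathsf BY\|^2\le\|\Pi\mathsf B^{1/2}\|^2I\le(\tau+j)I.
$$
For all other coordinates, $|\xi-s_g|\ge\theta^2$. So \eqref{eq:energy} implies
$$
-I'(v)\le\Big(\frac{2(\tau+j)v}{\Delta^2+v^2}+\frac{2\|\mathsf B\|v}{\theta^4}\Big)I(v).
$$
At $v=\theta^2$ we have $|\zeta-s|\gtrsim1-s+\theta^2$ for $s\in[-1,1]$. Lemma~\ref{lem:mass} then gives $\|Y\|\lesssim\theta^{1-2j}/V(x,\theta)$, for every $j\ge1$. By Gronwall's inequality,
$$
|\mathcal C_j(\xi-iv)|\lesssim\frac{\theta^{1-2j}}{V(x,\theta)}\Big(\frac{\theta^2}{\Delta+v}\Big)^{\tau+j},\qquad0<v\le\theta^2.
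$$
Finally, $\mathcal C_j'=-(\lambda+j)\mathcal C_{j+1}$. Integrating from $v$ to $\theta^2$, we deduce the bound for $j\ge1$ from the bound for $j+1$.
\end{proof}

We note two consequences, under the same hypotheses on $\theta$ and $\tau$. If $\tau>0$, the change of variables $\phi\mapsto\xi$ gives
\begin{equation}\label{eq:disp}
\int_{\theta/4\le|\phi|\le\theta}|\PP_u(x,y)|\,d\phi\lesssim\frac{\theta(n\theta)^\tau}{V(x,\theta)}.
\end{equation}
At points of the arc where $\Delta\gtrsim\theta^2$, the lemma and \eqref{eq:Fj} give
\begin{equation}\label{eq:smooth}
|\partial_\phi^l\PP_u(x,y)|\lesssim\frac{\theta^{-l}}{V(x,\theta)},\qquad l=0,1,2.
\end{equation}

\section{From the kernel estimates to summability}\label{sec:4}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:kernel} and~\ref{prop:asymp} and a covering lemma. Theorem~\ref{thm:Lp} also requires a local restriction estimate.

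\subsection{Lebesgue constants and almost everywhere convergence}

For a finite positive measure $m$ on $\Sp$ and regular $x$, define
$$
Q(x,\rho)=\rho^{N-1}\sqrt{w(x)W_\rho(x)},\qquad
\MM m(x)=\sup_{0<\rho\le10}\frac{m(\OO(x,\rho))}{Q(x,\rho)}.
$$
We write $\MM f$ when $m=|f|\omega$. Note that $Q\le V$, and that $V/Q$ is unbounded near the walls.

\begin{lemma}\label{lem:weak}
For $t>0$, we have $\omega\{\MM m>t\}\lesssim m(\Sp)/t$.
\end{lemma}

\begin{proof}
If $\MM m(x)>t$, there are a radius $\rho_x$ and an integer $k\ge0$ such that
$$
w(x)\le4^{-k}W_{\rho_x}(x),\qquad m(\OO(x,\rho_x))>2^{-k-1}tV(x,\rho_x).
$$
Let $X_k$ be the set of points for which this holds with a given $k$. Vitali's lemma provides disjoint balls $\OO(x_i,\rho_i)$ from this family such that every $x\in X_k$ satisfies $d(x,x_i)\le3\rho_i$ and $\rho_x\le2\rho_i$ for some $i$. For such $x$ we have $w(x)\lesssim4^{-k}W_{\rho_i}(x_i)$. The outer measure of $X_k$ is therefore at most
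$$
C\sum_i4^{-k}V(x_i,\rho_i)\lesssim2^{-k}t^{-1}m(\Sp).
$$
Sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ run over the numbers $2^l/n\le10$, $l\ge0$. Put
$$
\Theta(y,\rho)=(n\rho)^{(N-2)/2}\big(W_\rho(y)/W_{1/n}(y)\big)^{1/2}.
$$
By Lemma~\ref{lem:growth},
\begin{equation}\label{eq:Theta}
\Theta(y,\rho)\lesssim(n\rho)^{\lambda(y,c_0\rho)}\le(n\rho)^{\lambda_1}.
\end{equation}
For fixed $y$ we also have $\Theta(y,\rho)\le C_y(n\rho)^{\lambda(y)}$. Since $W_{1/n}(x)\ge w(x)$, Proposition~\ref{prop:kernel} gives, for regular $x$,
\begin{equation}\label{eq:dyadic}
|K_n^\delta(x,y)|\lesssim\sum_\rho\frac{1}{Q(x,\rho)}
\bigg[\Big(\frac1{n\rho}+\frac{\Theta(y,\rho)}{(n\rho)^\delta}\Big)\mathbf 1_{\OO(x,\rho)}(y)
+\frac{\rho^{1/2}\Theta(y,\rho)}{n^\delta}\mathbf 1_{\OO(-x,\rho)}(y)\bigg].
\end{equation}

The kernel is real and symmetric, so both norms in (1) equal $\sup_y\|K_n^\delta(\cdot,y)\|_1$. As $w\le W_\rho$, the integral of $1/Q(\cdot,\rho)$ over $\OO(\pm y,\rho)$ is bounded. Thus
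$$
\|K_n^\delta(\cdot,y)\|_1\lesssim1+\sum_\rho\Theta(y,\rho)\big((n\rho)^{-\delta}+n^{-\delta}\rho^{1/2}\big).
$$
This proves the upper bounds in (1) and (2). The lower bounds follow from $S_n^\delta1=1$ and from \eqref{eq:lower} with $p=1$.

If $\delta>\lambda_1$, then \eqref{eq:Theta} and \eqref{eq:dyadic} give $S_*^\delta f(x)\lesssim\MM f(x)+\MM f(-x)$. Lemma~\ref{lem:weak} yields the weak type estimate.

Now let $\delta=\lambda_1$. The set $Z=\{z:\lambda(z)=\lambda_1\}$ is closed and $G$-invariant, and it lies in the walls because $\gamma>0$. Put $t_x=\dist(x,Z)/2$. If $\rho<t_x$ and $y\in\OO(x,\rho)$, the point supplied by Lemma~\ref{lem:growth} for $(y,\rho)$ is not in $Z$. The function $\lambda(\cdot)$ takes finitely many values, so in this case $\Theta(y,\rho)\lesssim(n\rho)^{\lambda_1-\varepsilon_0}$ with a fixed $\varepsilon_0>0$. For $\rho\ge t_x$ we use $\sum_{\rho\ge t_x}Q(x,\rho)^{-1}\lesssim Q(x,t_x)^{-1}$. We obtain
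\begin{equation}\label{eq:critical}
S_*^{\lambda_1}f(x)\lesssim\MM f(x)+\MM f(-x)+\frac{\|f\|_1}{Q(x,t_x)}.
\end{equation}
The right side tends to zero in measure as $\|f\|_1\to0$. Polynomials are dense in $L^1$, and their means converge uniformly. Hence $S_n^\delta f\to f$ almost everywhere for all $f\in L^1$ when $\delta\ge\lambda_1$.

Suppose that the roots of positive multiplicity span a space of dimension at least $N-1$. For $z\in Z$, those orthogonal to $z$ must span $z^\perp$. Otherwise we could add another such root and choose a unit vector orthogonal to all of them, contradicting the maximality of $\lambda(z)$. So $Z$ is finite. If $m$ is its counting measure, then $1/Q(x,t_x)\lesssim\MM m(x)$. Lemma~\ref{lem:weak} and \eqref{eq:critical} complete the proof of (4).

Finally, let $\delta<\lambda_1$, and suppose that $S_*^\delta f<\infty$ almost everywhere for every $f\in L^1$. Fix $z\in Z$ and take $c$ from \eqref{eq:level}. By Banach's continuity principle, there is $\Lambda$ such that $\omega\{S_*^\delta f>\Lambda\}\le c/2$ whenever $\|f\|_1\le1$. Let $f$ run through normalized indicators of caps shrinking to $z$. We obtain $\omega\{|K_n^\delta(z,\cdot)|>\Lambda\}\le c/2$ for every $n$. This contradicts \eqref{eq:level} and proves (3).
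\end{proof}

\subsection{A local restriction estimate}

Let $1\le p\le2$ and $\delta_*=\max\{\delta(p),\lambda_2\vartheta\}$. Define
$$
\EE_r(f)=\sum_ke^{-k/n}\frac r{1+r^2(k-n)^2}\|\proj_kf\|_2^2.
$$
Then $\EE_r^{1/2}$ is a seminorm, and $\EE_r\approx\EE_{r'}$ when $r\approx r'$. The first step below is Tomas's argument \cite{To}. The second gains from the shortness of the time that a wave spends near a point. A related gain for block-radial functions appears in \cite{MO}.

\begin{proposition}\label{prop:restriction}
Let $\varepsilon>0$ and $1/n\le r\le10$. If $f$ is supported in $\OO(x_0,r)$, then
$$
\EE_r(f)\le C_\varepsilon\,r\,(nr)^{2\delta_*+\varepsilon}\,V(x_0,r)^{-2\vartheta}\|f\|_p^2.
$$
\end{proposition}

\begin{proof}
Take an even $\chi_0\in C_c^\infty(-1,1)$ with $\widehat{\chi_0}\ge0$ and $\chi_0(0)=1$, and set $\chi(t)=e^{-|t|}\chi_0(t)$. Then $\widehat\chi(t)\approx(1+t^2)^{-1}$. Since $u^{-n}\PP_u$ acts on degree $k$ by the factor $e^{1-k/n}e^{i(k-n)\phi}$, we have, for $r\le1$,
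\begin{equation}\label{eq:TT}
\EE_r(f)\approx\int\chi(\phi/r)\,u^{-n}\ip{\PP_uf}f\,d\phi.
\end{equation}

\medskip\noindent\textbf{Step 1.}
Let $1/n\le\rho\le10$ and $\tau>0$. Let $g$ be supported in a set $X\subset\OO(z,\rho)$ on which $\lambda(x,c_0\rho)\le\tau$. We claim that
\begin{equation}\label{eq:step1}
\EE_\rho(g)\lesssim\rho\,(n\rho)^{2\max\{\tau\vartheta,\,(2\tau+1)\vartheta-1/2\}}\log(2n\rho)\,V(z,\rho)^{-2\vartheta}\|g\|_p^2.
\end{equation}
Use \eqref{eq:TT} with $c_0\rho/3$ in place of $r$. Split the integral into dyadic ranges $\theta/2<|\phi|\le\theta$, with $2/n\le\theta\le c_0\rho/3$, and a last range inside $|\phi|\le2/n$, to which we assign $\theta=1/n$. The operator belonging to $\theta$ has norm $O(\theta)$ on $L^2$. By \eqref{eq:disp}, or Lemma~\ref{lem:inner} for the last range, and by \eqref{eq:growth}, its kernel on $X\times X$ is
$$
O\big(\theta(n\theta)^\tau(\rho/\theta)^{2\tau+1}V(z,\rho)^{-1}\big).
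$$
Interpolation bounds its norm from $L^p(X)$ to $L^{p'}(X)$ by
$$
C\theta\big((n\theta)^\tau(\rho/\theta)^{2\tau+1}V(z,\rho)^{-1}\big)^{2\vartheta}.
$$
This is a power of $\theta$, so it is largest at an endpoint of $[1/n,\rho]$. Summation proves \eqref{eq:step1}.

\medskip\noindent\textbf{Step 2.}
Let $\Sigma$ be the finite $G$-invariant set of points $z\in\Sp$ for which $R\cap z^\perp$ spans $z^\perp$. If $z\notin\Sigma$, then $\lambda(z)\le\lambda_2$. We claim that, for $z\in\Sigma$, $1/n\le\rho\le r$ and $g$ supported in $\OO(z,\rho)$,
\begin{equation}\label{eq:step2}
\EE_r(g)\lesssim\EE_\rho(g)+\rho V(z,\rho)^{-1}\|g\|_1^2.
\end{equation}
Choose $r_0\le1/4$ so that distinct points of $\Sigma$ are at angular distance at least $10r_0$. By comparability we may assume $\rho\le r\le r_0$. Take $\psi\in C_c^\infty(-32,32)$ equal to one on $[-16,16]$, and insert $\psi(\phi/\rho)$ in \eqref{eq:TT}. The function $\chi(\rho t/r)\psi(t)$ is bounded, and its second derivative is a measure of uniformly bounded mass. Its Fourier transform therefore has quadratic decay, and this part is $O(\EE_\rho(g))$.

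Split the remainder smoothly into pieces supported in $\theta/4\le|\phi|\le\theta$, with dyadic $64\rho\le\theta\le4r$. For $x,y\in\OO(z,\rho)$, each angle between $y$ and a point of $Gx$ is either at most $2\rho$ or at least $8r_0\ge2\theta$. Hence $\Delta\gtrsim\theta^2$ in Lemma~\ref{lem:energy}. By \eqref{eq:smooth}, two integrations by parts against $e^{-in\phi}$ bound the kernel of the piece by $C\theta(n\theta)^{-2}/V(z,\theta)$. These bounds sum to $O(\rho/V(z,\rho))$, which proves \eqref{eq:step2}.

\medskip\noindent\textbf{Step 3.}
Put $\rho(x)=\min\{r,\max\{1/n,\dist(x,\Sigma)\}\}$, with $\dist(x,\varnothing)=\infty$. Decompose $f$ according to $\rho/2<\rho(x)\le\rho$, where $\rho=2^{-l}r$. For $\rho<r$, decompose further according to a nearest orbit in $\Sigma$. We obtain $O(\log(2nr))$ nonzero pieces $g$. Each is supported in some $\OO(z,\rho)$, with $z\in\Sigma$ if $\rho<r$, and $z=x_0$ if $\rho=r$.

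If $\rho>2/n$, then $\dist(x,\Sigma)>\rho/2$ on the piece. Lemma~\ref{lem:growth} allows us to use \eqref{eq:step1} with $\tau=\lambda_2+\varepsilon$. If $\rho\le2/n$, we use it with $\tau=\lambda$. Also $\|g\|_1^2\lesssim V(z,\rho)^{1-2\vartheta}\|g\|_p^2$, and $V(z,\rho)\gtrsim(\rho/r)^{2\lambda_1+1}V(x_0,r)$. Together with \eqref{eq:step2}, this gives
\begin{align*}
\EE_r(g)&\lesssim\rho(n\rho)^{2\delta_*+3\varepsilon}V(z,\rho)^{-2\vartheta}\|g\|_p^2\\
&\lesssim r(r/\rho)^{2\delta(p)}(n\rho)^{2\delta_*+3\varepsilon}V(x_0,r)^{-2\vartheta}\|g\|_p^2.
\end{align*}
Since $\delta(p)\le\delta_*$, the triangle inequality finishes the proof after $\varepsilon$ is renamed.
\end{proof}

\subsection{Proof of the $L^p$ theorem}

We pass from restriction to summability by Fefferman's method \cite{Fe}, which was carried out for ordinary spherical harmonics by Sogge \cite{So}.

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
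By duality we may assume $1\le p\le2$. Let $\delta>\delta_*$. Cauchy's formula gives
$$
S_n^\delta=\frac1{2\pi A_n^\delta}\int_{-\pi}^\pi(1-u)^{-\delta-1}u^{-n}\PP_u\,d\phi.
$$
Insert a smooth periodic partition of unity $\{\psi_\theta\}$, indexed by $\theta=2^l/n\le10$, $l\ge0$. We choose it so that $|\psi_\theta'|\lesssim1/\theta$, and $|\phi|\le\theta\lesssim|\phi|+1/n$ on the support of $\psi_\theta$. Let $S_n^\delta=\sum_\theta U_\theta$ be the resulting decomposition. After one integration by parts, the multiplier of $U_\theta$ is seen to be
$$
O\big((n\theta)^{-\delta}e^{-k/n}(1+\theta|k-n|)^{-1}\big).
$$
Therefore $\|U_\theta g\|_2^2\lesssim(n\theta)^{-2\delta}\theta^{-1}\EE_\theta(g)$.

Partition $\Sp$ into sets $X_i\subset\OO(x_i,\theta)$ such that the balls $\OO(x_i,3\theta)$ have bounded overlap. Put $f_i=f\mathbf 1_{X_i}$. H\"older's inequality and Proposition~\ref{prop:restriction} give
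$$
\|U_\theta f_i\|_{L^p(\OO(x_i,3\theta))}\lesssim V(x_i,\theta)^\vartheta\|U_\theta f_i\|_2\lesssim(n\theta)^{\delta_*-\delta+\varepsilon}\|f_i\|_p.
$$
The values outside $\OO(x_i,3\theta)$ involve only pairs with $d=d(x,y)\ge2\theta$. For these, Lemma~\ref{lem:inner} bounds the kernel of $U_\theta$ by $C(n\theta)^{-\delta}\theta/(dV(x,d))$. By Schur's test, this part has norm $O((n\theta)^{-\delta})$. Hence $\|U_\theta\|_{L^p\to L^p}\lesssim(n\theta)^{\delta_*-\delta+\varepsilon}$, which is summable for small $\varepsilon$.

For the converse, choose $z$ with $\lambda(z)=\lambda_1$, and $\eta\in C_c^\infty(\R)$ equal to one on $[0,1]$. Put $f_n=\sum_k\eta(k/n)P_k(z,\cdot)$, so that $S_n^\delta f_n=K_n^\delta(z,\cdot)$. Fix an integer $l>\lambda_1$. Summation by parts $l+1$ times writes $f_n$ as a combination of the kernels $K_k^l(z,\cdot)$, $k\lesssim n$, with coefficients $O(1/n)$. Thus $\|f_n\|_1\lesssim1$ by Theorem~\ref{thm:main}. Lemma~\ref{lem:inner} gives
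$$
\|f_n\|_2^2\lesssim\PP_{e^{-1/n}}(z,z)\lesssim V(z,1/n)^{-1}\lesssim n^{2\lambda_1+1}.
$$
So $\|f_n\|_p\lesssim n^{(2\lambda_1+1)/p'}=n^{\lambda_1-\delta(p)}$. If $\delta<\delta(p)$, then \eqref{eq:lower} yields $\|S_n^\delta\|_{L^p\to L^p}\gtrsim n^{\delta(p)-\delta}$. If $\delta=\delta(p)$, the integrand in \eqref{eq:lower} is $1/\theta$, and the norm is at least $c(\log n)^{1/p}$. Finally, \eqref{eq:range} is equivalent to $\delta(p)\ge\lambda_2\vartheta$.
\end{proof}

\subsection{Examples}

Let $R$ be irreducible of rank $N$, and let $\kappa$ be constant. The critical index is then $(N-2)/2+M\kappa$, where $M$ is the largest number of reflections in a proper parabolic subgroup. The sufficient condition of \cite{Xu97} has $|R_+|$ in place of $M$. For types $A_N$, $B_N$ and $D_N$ $(N\ge4)$, the values of $M$ are $N(N-1)/2$, $(N-1)^2$ and $(N-1)(N-2)$. The other types are as follows.
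$$
\begin{array}{c|ccccccc}
R&I_2(m)&H_3&H_4&F_4&E_6&E_7&E_8\\ \hline
M&1&5&15&9&20&36&63\\
|R_+|&m&15&60&24&36&63&120
\end{array}
$$

For $\mathbb Z_2^N$ with multiplicities $\kappa_1\le\dots\le\kappa_N$, we have $\lambda_1=\lambda_0-\kappa_1$ and $\lambda_2=\lambda_1-\kappa_2$. Condition \eqref{eq:range} becomes $|1/p-1/2|\ge1/(2\lambda_1+2+2\kappa_2)$.

We end with orthogonal polynomials on the unit ball $\mathbb B\subset\R^N$.

\begin{corollary}
Let $\nu\ge0$. The Ces\`aro means of the orthogonal polynomial expansion for the weight $w(x)(1-\|x\|^2)^{\nu-1/2}$ converge uniformly for every $f\in C(\mathbb B)$ if and only if
$$
\delta>\delta_{\mathbb B}:=\tfrac12+\max\{\lambda_0,\lambda_1+\nu\}.
$$
For $\delta\ge\delta_{\mathbb B}$ they converge almost everywhere for every $f$ that is integrable with this weight.
\end{corollary}

\begin{proof}
Lift $f$ to a function on $\Sp^N$ that is even in the last coordinate. Its expansion becomes the $h$-harmonic expansion for $G\times\mathbb Z_2$, with multiplicity $\nu$ on the new root \cite{DuX}. The critical index of this system is $\delta_{\mathbb B}$, so Theorem~\ref{thm:main} gives both convergence assertions.

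If $\lambda_1+\nu\ge\lambda_0$, the index is attained at a point of the equator. The kernel at that point is even in the last coordinate, and Theorem~\ref{thm:main}(2) gives necessity. Otherwise, consider radial functions at the origin. Their expansions are Jacobi series at an endpoint with parameter $\lambda_0$, with zeros inserted in odd degrees. By the equivalence of Ces\`aro and Riesz means \cite[\S5.16]{Ha}, inserting these zeros does not affect summability. For some continuous function, such a series is not summable of order $\lambda_0+1/2$ \cite[Theorem~9.1.3]{Sz}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} J.-Ph. Anker, J. Dziuba\'nski and A. Hejna, \emph{Harmonic functions, conjugate harmonic functions and the Hardy space $H^1$ in the rational Dunkl setting}, J. Fourier Anal. Appl. 25 (2019), 2356--2418.

\bibitem{BC} A. Bonami and J.-L. Clerc, \emph{Sommes de Ces\`aro et multiplicateurs des d\'eveloppements en harmoniques sph\'eriques}, Trans. Amer. Math. Soc. 183 (1973), 223--263.

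\bibitem{CLWW} D.-C. Chang, J. Li, C. Wen and L. Wu, \emph{Non-radial Dunkl multipliers at the $L^2$-Sobolev threshold}, arXiv:2609.14298.

\bibitem{DWY} F. Dai, S. Wang and W. Ye, \emph{Maximal estimates for the Ces\`aro means of weighted orthogonal polynomial expansions on the unit sphere}, J. Funct. Anal. 265 (2013), 2357--2387.

\bibitem{DX1} F. Dai and Y. Xu, \emph{Ces\`aro means of orthogonal expansions in several variables}, Constr. Approx. 29 (2009), 129--155.

\bibitem{DX2} F. Dai and Y. Xu, \emph{Boundedness of projection operators and Ces\`aro means in weighted $L^p$ space on the unit sphere}, Trans. Amer. Math. Soc. 361 (2009), 3189--3221.

\bibitem{DXb} F. Dai and Y. Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.

\bibitem{DuX} C. F. Dunkl and Y. Xu, \emph{Orthogonal Polynomials of Several Variables}, 2nd ed., Cambridge Univ. Press, 2014.

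\bibitem{Fe} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. 15 (1973), 44--52.

\bibitem{Ha} G. H. Hardy, \emph{Divergent Series}, Oxford Univ. Press, 1949.

\bibitem{La} L. Langen, \emph{Uniform bounds on the Dunkl kernel}, arXiv:2607.02176.

\bibitem{LX} Zh. Li and Y. Xu, \emph{Summability of orthogonal expansions of several variables}, J. Approx. Theory 122 (2003), 267--333.\bibitem{MO} R. Mandel and D. Oliveira e Silva, \emph{The Stein--Tomas inequality under the effect of symmetries}, J. Anal. Math. 150 (2023), 547--582.

\bibitem{MT} G. Mastroianni and V. Totik, \emph{Weighted polynomial inequalities with doubling and $A_\infty$ weights}, Constr. Approx. 16 (2000), 37--71.

\bibitem{Ro} M. R\"osler, \emph{Positivity of Dunkl's intertwining operator}, Duke Math. J. 98 (1999), 445--463.

\bibitem{RdJ} M. R\"osler and M. de Jeu, \emph{Asymptotic analysis for the Dunkl kernel}, J. Approx. Theory 119 (2002), 110--126.

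\bibitem{So} C. D. Sogge, \emph{Oscillatory integrals and spherical harmonics}, Duke Math. J. 53 (1986), 43--65.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford Univ. Press, 1939.

\bibitem{To} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. 81 (1975), 477--478.

\bibitem{Xu97} Y. Xu, \emph{Integration of the intertwining operator for $h$-harmonic polynomials associated to reflection groups}, Proc. Amer. Math. Soc. 125 (1997), 2963--2973.

\bibitem{Xu21} Y. Xu, \emph{Intertwining operator associated to symmetric groups and summability on the unit sphere}, J. Approx. Theory 272 (2021), 105649.

\end{thebibliography}

\end{document}
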